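# Finiteness properties of Schlichting completions by attaching cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonn and Sauer showed that the properties $\mathrm F_n$ and $\mathrm{FP}_n^R$ pass between a group and its Schlichting completion as they do between a group and a quotient. We give a short proof from the definitions. One argument covers both properties and all $n$, with no special treatment of generators or relations. It uses only first-course algebraic topology and none of the finiteness theory of locally compact groups.

## 1. The theorem

Let $\Lambda$ be a commensurated subgroup of a discrete group $\Gamma$. The *Schlichting completion* $G=\Gamma/\!/\Lambda$ is the closure of the image of $\alpha\colon\Gamma\to\operatorname{Sym}(\Gamma/\Lambda)$ in the topology of pointwise convergence. The stabiliser $U\le G$ of the coset $\Lambda$ is open and is the closure of $\alpha(\Lambda)$. It is compact because the orbits of $\Lambda$ on $\Gamma/\Lambda$ are finite. We use only the following.

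> **Standing assumption.** $G$ is a totally disconnected locally compact (tdlc) group, $\alpha\colon\Gamma\to G$ is a homomorphism with dense image, $U\le G$ is a compact open subgroup, and $\Lambda=\alpha^{-1}(U)$.

Let $R$ be a commutative ring and $n\in\mathbb N\cup\{\infty\}$. We use the definitions of [BS, CC].

- $G$ has *type* $\mathrm F_n$ if there is a contractible $G$-CW-complex with compact open stabilisers and finitely many orbits of cells in each dimension $\le n$.
- $G$ has *type* $\mathrm{FP}_n^R$ if the trivial module $R$ has a resolution by permutation modules $R[\Omega_k]$, finitely generated for $k\le n$, where the $G$-sets $\Omega_k$ have compact open stabilisers.

For $\Gamma$ and $\Lambda$ we use the usual definitions, with free actions and free resolutions. Projective resolutions give the same notion [Br94, VIII.4].

**Theorem A** ([BS, Theorems 1.1 and 1.2]). *Let "type $n$" mean either $\mathrm F_n$ throughout or $\mathrm{FP}_n^R$ throughout.*

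*(a) If $\Lambda$ and $G$ have type $n$, then $\Gamma$ has type $n$.*

*(b) If $\Lambda$ has type $n-1$ and $\Gamma$ has type $n$, then $G$ has type $n$.*

### Previous proofs

For normal $\Lambda$ the theorem is classical; see [Ge, §7.2]. Le Boudec [LB, Theorem 6.1] proved that $G$ is compactly presented if $\Gamma$ is finitely presented and $\Lambda$ is finitely generated. Margolis [Ma, Proposition 4.4] proved a related coarse acyclicity statement for $\Gamma/\Lambda$. I know of two proofs of the full theorem.

Bonn and Sauer [BS] first treat $\mathrm{FP}_n^R$, by a double complex and by dimension shifting. The latter invokes results of Castellano and Corob Cook [CC, Proposition 3.9 and Theorem 3.10], which are proved in a quasi-abelian category of topological modules. They treat $\mathrm F_1$ and $\mathrm F_2$ separately, using:

- the translation into compact generation and compact presentability [CC, Proposition 3.4];
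- the Švarc–Milnor lemma and Brown's finite presentation criterion [Br87, Proposition 3.1];
- Le Boudec's theorem.

They then reach $\mathrm F_n$ through the theorem that compact presentability and $\mathrm{FP}_n^{\mathbb Z}$ together imply $\mathrm F_n$ [CC, Proposition 3.13].

Castellano and Quintanilha [CQ] obtain a second proof from a more general theorem on $\Sigma$-sets. They work with the compactness properties of Abels and Tiemeyer and with filtrations of simplicial sets, and give separate homotopical and homological arguments.

### What is new

The contribution here is the proof, which uses none of the results just listed.

The main obstacle in working with $G$ is that its cells are not free and its permutation modules need not be projective. This makes it hard to construct maps *out of* a $G$-complex. We only construct maps *into* $G$-complexes, from free $\Gamma$-complexes.

The new step is Lemma 3. It builds a contractible $G$-complex one dimension at a time, by copying the cells of a contractible free $\Gamma$-complex. It applies unchanged to spaces and chain complexes, and to dimensions $1$ and $2$.

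The other ingredient, Lemma 2, is the classical replacement of a complex by a free one (see [Br82, Lemma 1.5], [Ge, §6.1], [Lü]), which we prove in full. Part (a) follows from it in the standard way, as in the homological case of [BS]. The idea of enlarging a finite skeleton by means of a mapping cylinder comes from the finiteness theory of CW-complexes [Wa].

Section 4 adds a short proof of the cohomology comparison [BS, Theorem 1.3]. We do not consider the Euler characteristic formula of [BS] or the $\Sigma$-sets of [CQ].

## 2. Conventions

We may assume $R\ne0$. Then a permutation module is finitely generated exactly when its basis has finitely many orbits.

Let $H$ be $G$ or a discrete group. Read the middle column below for $\mathrm F_n$ and the right column for $\mathrm{FP}_n^R$. All cell stabilisers are assumed open.

| Term | Spaces | Chains |
|---|---|---|
| $H$-complex $X$ | $H$-CW-complex | complex of $RH$-modules $\cdots\to R[\Omega_1]\to R[\Omega_0]\to R\to0$, with $R$ in degree $-1$ |
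| $k$-cell $e$ | $k$-cell | element of the $H$-set $\Omega_k$ |
| $\partial e$ | attaching map of $e$ | differential of $e$ |
| $k$-sphere in $X$ | map $S^k\to X$ | $k$-cycle |
| filling of a sphere | extension to $D^{k+1}$ | chain with that boundary |
| homotopic spheres | homotopic maps | homologous cycles |
| map | continuous map | chain map that is the identity on $R$ |
| equivalence | homotopy equivalence | quasi-isomorphism |
| contractible | contractible | exact |

Our equivalences are equivariant, but need not have equivariant homotopy inverses. Mapping cylinders of chain maps are formed in degrees $\ge0$ and augmented through the projection to the target.

Write $X^k$ for the $k$-skeleton. We call $X$:

- *proper* if its cell stabilisers are compact, and *free* if they are trivial;
- *$m$-finite* if it has finitely many orbits of cells in each dimension $\le m$;
- *$k$-connected* if every sphere of dimension $-1\le j\le k$ has a filling.

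So $(-1)$-connected means nonempty, or that the augmentation is onto, and $\infty$-connected means contractible. The group $G$ has type $n$ exactly when there is an $n$-finite contractible proper $G$-complex. For $\Gamma$ and its subgroups, replace "proper" by "free".

We use the usual extension principle.

**(E)** *If $A$ is a $\Gamma$-subcomplex of a free $\Gamma$-complex $E$, and $X$ is a $(k-1)$-connected $\Gamma$-complex, then every $\Gamma$-map $A\to X$ extends equivariantly over $A\cup E^k$.*

To see this, proceed by dimension. Choose one cell $e$ in each orbit outside $A$, fill the image of $\partial e$, and translate the filling by $\Gamma$.

For chains we also use the five lemma and the comparison theorem for resolutions. For spaces we use cellular approximation, Whitehead's theorem, and the following two textbook facts.

- **Lifting.** A $\Gamma$-map from a free $\Gamma$-complex lifts through any equivalence, up to $\Gamma$-homotopy, and the lift can be chosen cellular. This is the compression lemma and cellular approximation [Ha, Lemma 4.6 and Theorem 4.8], applied to one cell in each orbit.
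- **Gluing.** A map between two diagrams of the form $B\leftarrow A\to C$, commuting up to given homotopies, induces a map of double mapping cylinders that extends the maps on the ends. The induced map is a homotopy equivalence if the three given maps are [tD, §4.2]. It is equivariant if the data are.

## 3. Proof of Theorem A

The group $\Gamma$ acts on every $G$-complex through $\alpha$. The first lemma contains everything we need about the topology of $G$.

**Lemma 1.** *Let $X$ be a proper $G$-complex.*

*(i) $\Gamma$ and $G$ have the same orbits of cells, and the cell stabilisers in $\Gamma$ are commensurable with $\Lambda$.*

*(ii) Given a $k$-sphere $s$ in $X^k$, one can attach a single $G$-orbit of $(k+1)$-cells, one of which has boundary $s$, so that the result is again a proper $G$-complex.*

*Proof.* (i) Let $V$ be the stabiliser of a cell. Every coset $gV$ is open and so meets $\alpha(\Gamma)$. Hence the orbits agree. The open subgroup $U\cap V$ has finite index in the compact groups $U$ and $V$. Taking preimages shows that $\alpha^{-1}(V)$ is commensurable with $\Lambda$.

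(ii) The sphere $s$ involves only finitely many cells. Intersecting their stabilisers with $U$ gives a compact open subgroup $V$ that fixes $s$. Attach one cell for each $gV\in G/V$, with boundary $gs$. ∎

**Lemma 2.** *Let $\Gamma$ be any discrete group and let $m\le\infty$. Let $X$ be an $m$-finite $\Gamma$-complex whose cell stabilisers have type $m$. Then there is an equivalence $Y\to X$ with $Y$ an $m$-finite free $\Gamma$-complex.*

*Proof.* We construct nested free complexes $Y(k)$ and compatible equivalences $f_k\colon Y(k)\to X^k$. Start with the identity of $X^{-1}$, which is $\varnothing$ or $R$.

Let $\Omega$ be the set of $k$-cells of $X$. For one cell $\sigma$ in each orbit, choose an $m$-finite contractible free $\Gamma_\sigma$-complex $E_\sigma$. Inducing these up to $\Gamma$ gives, respectively, a homotopy equivalence or a free resolution
$$
p\colon F=\coprod_\sigma\Gamma\times_{\Gamma_\sigma}E_\sigma\to\Omega,
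\qquad
p\colon F=\bigoplus_\sigma R\Gamma\otimes_{R\Gamma_\sigma}(E_\sigma)_{\ge0}\to R[\Omega].
$$
We attach $F$ in place of $\Omega$.

*Spaces.* Lift the composite $F\times S^{k-1}\to\Omega\times S^{k-1}\to X^{k-1}$ through $f_{k-1}$, up to $\Gamma$-homotopy, to a cellular $\Gamma$-map $b$. Put
$$Y(k)=Y(k-1)\cup_b(F\times D^k).$$
Then $Y(k)$ and $X^k$ are the double mapping cylinders of
$$
Y(k-1)\leftarrow F\times S^{k-1}\to F
\qquad\text{and}\qquad
X^{k-1}\leftarrow\Omega\times S^{k-1}\to\Omega .
$$
Gluing $f_{k-1}$, $p\times\mathrm{id}$ and $p$ gives the equivalence $f_k$.

*Chains.* Write $Z$ for cycles. Since $f_{k-1}$ is an equivalence and $X^{k-1}$ vanishes above degree $k-1$, the sequence
$$
\cdots\to Y(k-1)_{k+1}\to Y(k-1)_k\to Z_{k-1}Y(k-1)\to Z_{k-1}X\to0
$$
is exact. By the comparison theorem, $\partial\colon R[\Omega]\to Z_{k-1}X$ lifts to a map $b$ from $F$ to this resolution. Put
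$$
Y(k)_j=Y(k-1)_j\oplus F_{j-k},\qquad d(y,a)=(dy+ba,\,-da),
$$
where $F$ is zero in negative degrees. Then $f_k=f_{k-1}\oplus p$ is a chain map, and it is an equivalence by the five lemma.

In both settings, the union $Y=\bigcup_kY(k)\to X$ is an equivalence, because every sphere and every filling lies in a finite stage. For $j\le m$, the $j$-cells of $Y$ come from the $(j-k)$-cells of $F$ at the stages $k\le j$. They therefore form finitely many orbits. ∎

Recall that type $m$ is a commensurability invariant of discrete groups. It passes to subgroups of finite index by restriction. Conversely, suppose a group $\Delta$ has a finite-index subgroup $N$ of type $m$, which we may take to be normal. Apply Lemma 2 to the action of $\Delta$ on the standard contractible complex whose set of $k$-cells is $(\Delta/N)^{k+1}$. This shows that $\Delta$ has type $m$.

Lemmas 1(i) and 2 now give the following.

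**(∗)** *If $\Lambda$ has type $m$, then every $m$-finite proper $G$-complex receives an equivalence from an $m$-finite free $\Gamma$-complex.*

**Proof of (a).** Apply (∗) to an $n$-finite contractible proper $G$-complex. ∎

**Lemma 3.** *Let $0\le k<\infty$, and suppose that $\Lambda$ has type $k$ and $\Gamma$ has type $k+1$. Let $X$ be a $k$-finite, $(k-1)$-connected proper $G$-complex of dimension at most $k$. Then attaching finitely many suitable $G$-orbits of $(k+1)$-cells to $X$ gives a $k$-connected proper $G$-complex $X'$.*

*Proof.* By (∗) there is an equivalence $f\colon Y\to X$ with $Y$ free and $k$-finite. Let $E$ be a $(k+1)$-finite contractible free $\Gamma$-complex.

By (E) there is a $\Gamma$-map $Y^k\to E$, which we take to be cellular. Replace $E$ by the mapping cylinder of this map. This adds one $j$-cell and one $(j+1)$-cell for each $j$-cell of $Y^k$. So $E$ is still free, contractible and $(k+1)$-finite, and it now contains $Y^k$. Since $X$ is $(k-1)$-connected, (E) extends $f|_{Y^k}$ to a $\Gamma$-map $h\colon E^k\to X$.

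Let $e_1,\dots,e_r$ represent the $\Gamma$-orbits of $(k+1)$-cells of $E$. Using Lemma 1(ii), form $X'$ by attaching to $X$ the $G$-orbits of cells $e_1',\dots,e_r'$ with
$$\partial e_i'=h(\partial e_i).$$
Since $E$ is free, the rule $\gamma e_i\mapsto\gamma e_i'$ extends $h$ to a $\Gamma$-map $E^{k+1}\to X'$.

The $k$-skeleton of $X'$ is $X$, so $X'$ is $(k-1)$-connected. Any $k$-sphere in $X'$ is homotopic to one in $X$. Since $f$ is an equivalence, it is then homotopic to $f(s)=h(s)$ for some $k$-sphere $s$ in $Y^k$. Since $E$ is contractible, $s$ has a filling in $E^{k+1}$, and $h$ carries this to a filling of $h(s)$ in $X'$. Hence $X'$ is $k$-connected. ∎

**Proof of (b).** We construct a proper $G$-complex $X$ whose $k$-skeleton is $(k-1)$-connected for every $k$. Start with the vertex set $G/U$; for chains, give each vertex augmentation $1$.

For $k<n$, the group $\Lambda$ has type $k$ and $\Gamma$ has type $k+1$. So Lemma 3 produces $X^{k+1}$ from $X^k$ with finitely many new orbits. For $k\ge n$, obtain $X^{k+1}$ by applying Lemma 1(ii) to every $k$-sphere in $X^k$.

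The union $X$ is proper and $n$-finite. It is $k$-connected for all $k$, hence contractible. The construction includes the case $n=\infty$, where Lemma 3 applies at every step. ∎

**Remark.** The case $\Lambda=1$, $G=\Gamma$ of Theorem A shows that, for a discrete group, the tdlc definitions agree with the usual ones. So the theorem holds whichever definition is used for $\Gamma$ and $\Lambda$.

## 4. Complement: the cohomology comparison

Bonn and Sauer prove the next result by averaging cochains on $G$, and by using flat resolutions and universal coefficients on $\Gamma$. Their averaging argument can be made to handle both groups.

**Theorem B** ([BS, Theorem 1.3]). *If $\Lambda$ is locally finite, then $\alpha^*\colon H^*_c(G,\mathbb R)\to H^*(\Gamma,\mathbb R)$ is an isomorphism.*

*Proof.* For $H=G$ or $\Gamma$, let $C(H)$ be the standard complex of continuous functions $H^{q+1}\to\mathbb R$ invariant under diagonal left translation. Let $D(H)$ be the subcomplex of functions that are right invariant in each variable, under $U$ or $\Lambda$ respectively.

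By density, $\Gamma/\Lambda=G/U$, and the two groups have the same orbits on $(G/U)^{q+1}$. So $\alpha^*$ maps $D(G)$ isomorphically onto $D(\Gamma)$. It suffices to find, for each $H$, a retraction $A\colon C(H)\to D(H)$ that is homotopic to the identity of $C(H)$.

For a compact subgroup $K\le H$, put
$$
\begin{aligned}
(A_K\varphi)(g_0,\dots,g_q)&=\int\varphi(g_0u_0,\dots,g_qu_q)\,du,\\
(T_K\varphi)(g_0,\dots,g_{q-1})&=\sum_{i=0}^{q-1}(-1)^i\int\varphi(g_0u_0,\dots,g_iu_i,g_i,\dots,g_{q-1})\,du,
\end{aligned}
$$
where each $u_j$ is integrated against the Haar probability measure of $K$. Integrating the usual prism identity gives
$$dT_K+T_Kd=\mathrm{id}-A_K.\tag{1}$$
For $H=G$, take $A=A_U$.

For $H=\Gamma$, let $K$ range over the directed set of finite subgroups of $\Lambda$. Among the real families $(x_K)$, those that are eventually zero form a subspace not containing the constant family $1$. Choose a linear functional $\operatorname{Lim}$ that vanishes on this subspace and sends $1$ to $1$. Define $A=\operatorname{Lim}A_K$ and $T=\operatorname{Lim}T_K$ pointwise.

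The identity (1) holds for $A$ and $T$ by linearity. The map $A$ fixes $D(\Gamma)$ because every $A_K$ does. It takes values in $D(\Gamma)$ because any finitely many elements of $\Lambda$ lie in all sufficiently large $K$. ∎
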